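\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newcommand{\RR}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\cI}{\mathcal I}
\newcommand{\cO}{\mathcal O}
\newcommand{\eps}{\varepsilon}
\newcommand{\fs}{\mathfrak s}
\newcommand{\rS}{\mathbf r_\Sigma}
\newcommand{\tS}{\widetilde\Sigma}
\newcommand{\muF}{\widehat\mu^{\sf MCF}}
\newcommand{\muL}{\widehat\mu^{\sf line}}
\newcommand{\crit}{\mathrm{crit}}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\med}{med}

\title{Minimax robust estimator of the mean vector up to the\\ breakdown point by median-centred filtering}
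\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider estimating the mean of a sub-Gaussian distribution on $\RR^p$ from $n$ points, a fraction $\eps$ of which have been replaced by an adversary. We construct an estimator whose squared error is, with probability $1-\delta$, at most of order
\[
\frac{\rS+\log(1/\delta)}{n(1-2\eps)}+\eps^2\log\frac1{\eps(1-2\eps)},
\]
where $\rS$ is the effective rank of the covariance matrix, assumed known and of unit norm. The bound holds for all $n$, $p$, $\delta$ and $\eps<1/2$, and we prove that it is the minimax rate. The estimator runs in nearly linear time and uses neither $\eps$, nor an upper bound on $\eps$, nor $\delta$, nor the variance proxy. When the sampling error dominates, it is asymptotically equivalent to the mean of the uncorrupted sample. A refinement, also computed in nearly linear time, attains the exact Gaussian minimax bias $\Phi^{-1}(1/2+\eps)$ up to an additive $o(1)$ as $\eps\to1/2$, and needs no information on the covariance matrix. The case of an approximately known covariance matrix is covered as well.
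\end{abstract}

\section{Introduction}

The median of $n$ real numbers is computed in linear time, has no tuning parameter, and remains meaningful as long as the outliers are a minority. For a Gaussian location model, it also has the smallest possible worst-case bias \cite{Huber}. A long-standing aim of robust statistics is to retain these properties in high dimension.

The classical multivariate medians do not achieve this. The componentwise and geometric medians have a bias that grows with the dimension, whereas Tukey's median is rate-optimal for small contamination rates but hard to compute \cite{CGR,LRV}. Polynomial-time estimators with a bias nearly free of the dimension were found in \cite{DKK16,LRV}, and nearly linear running times followed, see \cite{DHL}. These results concern a small contamination rate $\eps$.

Bateni, Minasyan and Dalalyan \cite{BMD} proposed the spectral dimension reduction (SDR) estimator, which has breakdown point $1/2$ and running time of order $np^2+p^3$. For Gaussian inliers with a known covariance matrix $\Sigma$ of unit norm and for $\eps\le\eps^*<1/2$, their main theorem bounds its error by a constant times\footnote{We quote the bound as stated in the April 2022 version. The proof there also contains a term of order $\eps\sqrt{\log p\,\log(2/\tau)}$, with $\tau\to0$ as $n\to\infty$, which we were unable to absorb in \eqref{eq:sdr}. No result of \cite{BMD} is used below.}
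\begin{equation}\label{eq:sdr}
\frac{\sqrt{\log p}}{1-2\eps^*}\bigg(\sqrt{\frac{\rS}{n}}+\eps\sqrt{\log(2/\eps)}+\sqrt{\frac{\log(1/\delta)}{n}}\bigg).
\end{equation}
For sub-Gaussian inliers, $\rS$ is replaced by $p$. The threshold of SDR depends on $\eps^*$, $\delta$ and the variance proxy. The paper leaves three questions open. Can the factor $\sqrt{\log p}$ be removed? How does the minimax risk blow up when $\eps\to1/2$? Can a tractable estimator with breakdown point $1/2$ be both rate-optimal and as accurate as the sample mean when $\eps\to0$?

Our goal is to meet all three demands with one fast and tuning-free procedure, which we call median-centred filtering (MCF). It is a spectral filter with two unusual features. First, a point is down-weighted only if it is far both from the current weighted mean and from a vector of univariate medians. This keeps the filter reliable even when the inliers outnumber the outliers by a single point. Second, the thresholds are read off from the data, and the stopping time minimizes a penalized criterion.

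The estimator is defined in Section~\ref{sec:2}. In Section~\ref{sec:3} we show that it is minimax rate-optimal over the sub-Gaussian class for every $\eps<1/2$, and we obtain the exact leading constant at both ends of this range. Section~\ref{sec:4} deals with an unknown covariance matrix.

\begin{table}[t]
\centering\small
\begin{tabular}{l|lllll}
\toprule
&Inliers&Range of $\eps$&Error rate&Time&Needs $\eps$ or $\eps^*$\\
\midrule
SDR \cite{BMD}&sub-Gaussian&$[0,\eps^*]$&see \eqref{eq:sdr}&$np^2+p^3$&yes\\
Reweighting \cite{ORT}&finite moments&$[0,1/3)$&optimal&polynomial&yes\\
Sum of squares \cite{CSS}&$\mathcal N(\mu,I_p)$&near $1/2$&optimal if $n\ge p^{O(L)}$&$n^{O(L)}$&yes\\
Nets \cite{Ham,PN}&Gaussian&$[0,1/2)$&optimal&exponential&not in \cite{Ham}\\
MCF (this paper)&sub-Gaussian&$[0,1/2)$&optimal&nearly linear&no\\
\bottomrule
\end{tabular}
\caption{Guarantees for a known covariance matrix. Optimality refers to the class of inliers in the same row, and $L=\log(1/(1-2\eps))$.}
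\label{tab}
\end{table}

The closest works are compared in Table~\ref{tab}. For $\eps$ below a fixed constant, the factor $\sqrt{\log p}$ is already absent from the bounds of Dalalyan and Minasyan \cite{DM} and of Oliveira, Rico and Thompson \cite{ORT}. The latter paper covers heavy tails and needs $\eps<1/3$. Filters with breakdown point $1/2$ were analysed in \cite{HLZ,ZJS}, with errors that are polynomial in $1/(1-2\eps)$. Chen, Sridharan and Steurer \cite{CSS} obtained the optimal order $\sqrt{\log(1/(1-2\eps))}$ for spherical Gaussians, at the price of a quasi-polynomial sample size and running time. Very recently, Peng and Neykov \cite{PN} determined the Gaussian minimax rate in expectation for all $\eps<1/2$ in the isotropic case, and Hammami \cite{Ham} extended it to general $\Sigma$. Their rate-optimal estimators rely on nets of exponential size, and the sub-Gaussian case is listed as open in \cite{PN}. To our knowledge, no polynomial-time estimator had been shown to attain the minimax rate uniformly over $\eps<1/2$ and $n$, or the exact minimax bias as $\eps\to1/2$.

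\medskip
\textit{Notation.} We write $\|\cdot\|$ for the Euclidean and the operator norm, $\|\cdot\|_F$ for the Frobenius norm, $x^{\otimes2}=xx^\top$ and $\rS=\tr(\Sigma)/\|\Sigma\|$. The positive and negative parts of a symmetric matrix are $A_+$ and $A_-$. The standard normal distribution function is $\Phi$. The sample median, $\med$, is the midpoint of the two central values for even sample sizes, and it acts on vectors coordinate by coordinate. For a nonzero vector $w$ of nonnegative weights,
\[
|w|=\sum_iw_i,\qquad \bar X_w=\frac1{|w|}\sum_iw_iX_i,\qquad M_w=\sum_iw_i(X_i-\bar X_w)^{\otimes2}.
\]
Note that $M_w$ is not divided by $|w|$. Finally, $h(x)=x\log(e/x)$ with $h(0)=0$. This function is increasing, concave and subadditive on $[0,1]$.

\section{Adversarially corrupted sub-Gaussian model and median-centred filtering}\label{sec:2}

We work in the model of \cite{BMD}. We write $\zeta\sim\mathrm{SG}_p(\fs)$ if $\zeta\in\RR^p$ is centred, has identity covariance matrix, and satisfies $\EE e^{v^\top\zeta}\le e^{\fs\|v\|^2/2}$ for all $v\in\RR^p$.

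\begin{definition}
The law of $(X_1,\dots,X_n)$ belongs to $\mathrm{SGAC}(\mu^*,\Sigma,\fs,\eps)$ if there are, on a common probability space, independent vectors $\zeta_i\sim\mathrm{SG}_p(\fs)$ such that $X_i$ differs from $Y_i=\mu^*+\Sigma^{1/2}\zeta_i$ for at most $n\eps$ indices $i$. If the $\zeta_i$ are Gaussian, we write $\mathrm{GAC}(\mu^*,\Sigma,\eps)$.
\end{definition}

The positions and the values of the outliers may depend on the whole clean sample. Besides the data, the algorithm receives a matrix $\tS\succeq0$ and a number $\gamma\ge0$. When $\Sigma$ is known, $(\tS,\gamma)=(\Sigma,0)$. We set
\[
\omega^2=\|\tS\|+\gamma,\qquad q=\lceil\log_2(2p)\rceil,\qquad T=\lceil150(4q+3)\log(np)\rceil,\qquad C_0=3\cdot10^4 .
\]
The algorithm also uses $p\times J$ sketching matrices $G,G_0,\dots,G_T$, specified below.

\begin{enumerate}
\item \emph{Pruning.} Let $d_i=\|G^\top X_i-\med_jG^\top X_j\|$, and let $d^*$ be the $(\lfloor n/2\rfloor+1)$-th smallest of these numbers. Set $w^0_i=1/n$ if $d_i\le8\sqrt{np}\,(d^*+\omega)$, and $w_i^0=0$ otherwise.
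\item \emph{Filtering.} For $t=0,\dots,T$, with $w=w^t$, do the following.
\begin{enumerate}
\item If $|w|<3/8$, leave the loop. Otherwise set $A_t=M_w-\tS$ and $B_t=A_t^qG_t$, and record
\[
\crit_t=\big(\|B_t\|_F^{1/q}-C_0\gamma\big)_++\omega^2h(1-|w|).
\]
\item If $\tr(B_t^\top A_tB_t)\le0$, leave the loop. Otherwise set $P=B_t^\top/\|B_t\|_F$ and $E=\tr(PA_tP^\top)$, and compute the scores
\[
\tau_i=\min\big\{\|PX_i-\med_{j\in[n]}PX_j\|^2,\ \|P(X_i-\bar X_w)\|^2\big\}.
\]
\item Let $g(\theta)=\sum_iw_i(\tau_i-\theta)_+$ for $\theta\in\RR$. Solve $g(\theta_1)=E/10$ and $g(\theta_2)=E/20$, and set
\[
w_i^{t+1}=w_i\bigg(1-\frac{(\tau_i-\theta_1)_+-(\tau_i-\theta_2)_+}{\theta_2-\theta_1}\bigg).
\]
\end{enumerate}
\item \emph{Selection.} Let $\hat t$ minimize the recorded values $\crit_t$. Set $\hat w=w^{\hat t}$ and return $\muF=\bar X_{\hat w}$.
\end{enumerate}

The medians in step 2(b) are unweighted and always taken over the entire sample. Consequently, the inliers never lose their majority in these medians, however much weight has been removed.

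\subsection{Choice of the thresholds}

The function $g$ is continuous, piecewise linear, strictly decreasing where it is positive, and has range $[0,\infty)$. Thus $\theta_1<\theta_2$ exist, are unique, and are found by sorting the scores. A weight is kept if the score is below $\theta_1$, is set to zero if the score is above $\theta_2$, and is reduced linearly in between. As long as the excess variance $E$ is large, it must come from the outliers, and this forces $\theta_1\ge E/(10\eps)$. The threshold therefore adjusts itself to the unknown $\eps$.

\subsection{Choice of the sketching matrices}

We analyse two versions at once. In the \emph{exact version}, all the sketching matrices are orthogonal, for instance equal to $I_p$, and we set $\eta=0$. The cost is $O((np^2+p^3)\log^3(2np))$ arithmetic operations.

In the \emph{fast version}, one fixes a probability of failure $\eta\in(0,1)$. The sketching matrices have independent $\mathcal N(0,1/J)$ entries, independent of the data, with
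\[
J=\lceil11\log(2N/\eta)\rceil,\qquad N=n^2+(n+3)(T+1).
\]
The matrix $A_t$ is never formed, since each iteration only needs $O(qJ)$ products of $A_t$ with a vector. Given $\omega$, the total cost is
\[
O\big((np+p^2)\log^3(2np)\log(2np/\eta)\big),
\]
which is nearly linear in the size of the input. The term $p^2$ accounts for products with $\tS$ and disappears if $\tS$ is diagonal. Both versions are equivariant under translation and scaling. With Gaussian or Haar-distributed sketches, the estimator is also equivariant in law under orthogonal transforms.

\section{Assessing the error of the MCF estimator}\label{sec:3}

In this section $\|\Sigma\|=1$. We set
\begin{equation}\label{eq:rate}
\rho=\sqrt{\frac{\rS+\log(1/\delta)}{n}},\qquad
\mathsf R=\frac{\rho}{\sqrt{1-2\eps}}+\eps\sqrt{\log\frac1{\eps(1-2\eps)}},
\end{equation}
where the last term is zero for $\eps=0$. Let $\bar Y_n$ be the mean of the clean sample.

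\begin{theorem}\label{thm:1}
Let $\muF$ be computed with $(\tS,\gamma)=(\Sigma,0)$. There is a constant $\mathsf C_\fs$, depending only on $\fs$, such that for all $n,p\ge1$, $\eps\in[0,1/2)$, $\delta\in(0,1/2]$ and every law in $\mathrm{SGAC}(\mu^*,\Sigma,\fs,\eps)$, with probability at least $1-\delta-\eta$,
\begin{equation}\label{eq:main}
\|\muF-\mu^*\|\le\mathsf C_\fs\,\mathsf R.
\end{equation}
If $\eps\le1/4$ and $\rho\le1$, then on the same event
\begin{equation}\label{eq:eff}
\|\muF-\bar Y_n\|\le\mathsf C_\fs\bigg(\eps\sqrt{\log(1/\eps)}+\frac{\rho}{\sqrt{\log(e/\rho)}}\bigg).
\end{equation}
\end{theorem}

Compared with \eqref{eq:sdr}, the factor $\sqrt{\log p}$ is gone and the effective rank appears also in the sub-Gaussian case. The factor $1/(1-2\eps^*)$ becomes $(1-2\eps)^{-1/2}$ in the sampling error and $\sqrt{\log(1/(1-2\eps))}$ in the bias. The exact version does not depend on $\delta$ and has $\eta=0$, so \eqref{eq:main} can be integrated to give a bound in expectation.

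Inequality \eqref{eq:eff} answers the third question of \cite{BMD}. If $\rS/n\to0$, $\eta\to0$ and $\eps^2\log(1/\eps)=o(\rS/n)$, then $\|\muF-\bar Y_n\|=o_\PP(\sqrt{\rS/n})$. In this regime, robustness costs nothing to first order, not even a constant factor.

The next theorem shows that \eqref{eq:main} cannot be improved, for any covariance matrix.

\begin{theorem}\label{thm:2}
Let $\fs>1$, $\delta\in(0,1/30]$ and $\eps=k/n$ for an integer $0\le k<n/2$. There is $\mathsf c_\fs>0$, depending only on $\fs$, such that every estimator $\widehat\mu$ satisfies
\[
\sup_{\mu^*}\sup_{\mathrm{SGAC}(\mu^*,\Sigma,\fs,\eps)}\PP\big(\|\widehat\mu-\mu^*\|\ge\mathsf c_\fs\mathsf R\big)>\delta,
\qquad
\sup_{\mu^*}\sup_{\mathrm{GAC}(\mu^*,\Sigma,\eps)}\PP\big(\|\widehat\mu-\mu^*\|\ge\Phi^{-1}(\tfrac12+\eps)\big)\ge\frac14 .
\]
\end{theorem}

We claim little novelty for this lower bound. It combines the arguments of \cite{PN,Ham} with a sub-Gaussian two-point construction in the spirit of \cite{LM}. We include the short proof because we need deviation bounds and a prescribed covariance matrix.

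The second inequality of Theorem~\ref{thm:2} raises a finer question. The quantity $\Phi^{-1}(1/2+\eps)$ is the worst-case bias of the univariate median. Can it be attained in high dimension, with constant one, by a fast algorithm? It can when $\eps\to1/2$. The idea is to find a line that passes close to $\mu^*$ and to take the median along it. In the following procedure, every run of MCF uses $(\tS,\gamma)=(0,0)$ and fresh sketches.

\begin{enumerate}
\item Run MCF on the whole sample. Call \emph{probed directions} the nonzero columns of $G$ and of the matrices $B_t$ computed in this run, normalized to unit length.
\item For each probed direction $u$, run MCF on the $\lceil n/2\rceil$ points with the smallest values of $u^\top X_i$. Do the same for the $\lceil n/2\rceil$ points with the largest values.
\item Among all these runs, including the first, take the one with the smallest $\crit_{\hat t}$. Let $\nu_1$ be its output. Let $S$ be the set of its points whose weight $\hat w_i$ is at least a quarter of the uniform weight of that run.
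\item Let $\nu_2$ be the output of MCF on the points outside $S$, or $\nu_2=\nu_1$ if there are none.
\item If $\nu_1=\nu_2$, return $\muL=\nu_1$. Otherwise set $v=(\nu_2-\nu_1)/\|\nu_2-\nu_1\|$ and return
\[
\muL=\nu_1+v\,\med_{i\in[n]}v^\top(X_i-\nu_1).
\]
\end{enumerate}

There are at most $2+2J(T+2)$ runs. In the fast version, we give the failure probability $\eta/2$ to the first run and divide $\eta/2$ among the others. The total cost is then $np$ times a polynomial in $\log(2np/\eta)$.

\begin{theorem}\label{thm:3}
There is a universal constant $\mathsf C$ with the following property. For any data set, with probability at least $1-\eta$ over the sketches, all $\mu\in\RR^p$ and all $\cI\subset[n]$ with $|\cI|>n/2$ satisfy
\begin{equation}\label{eq:oracle}
\|\muL-\mu\|^2\le\sup_{\|u\|=1}\big|\med_{i\in[n]}u^\top(X_i-\mu)\big|^2+\mathsf C\,\Big\|\frac1n\sum_{i\in\cI}(X_i-\mu)^{\otimes2}\Big\|.
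\end{equation}
In the setting of Theorem~\ref{thm:1}, with probability at least $1-\delta-\eta$,
\begin{equation}\label{eq:sharp}
\|\muL-\mu^*\|\le\Big(2\fs\log\frac1{1-2\eps}+\mathsf C_\fs\Big)^{1/2}+\frac{\mathsf C_\fs\,\rho}{\sqrt{1-2\eps}}.
\end{equation}
\end{theorem}

For Gaussian inliers $\fs=1$, and $\Phi^{-1}(1/2+\eps)=\sqrt{2\log(1/(1-2\eps))}-o(1)$ as $\eps\to1/2$. Hence, if $\eps\to1/2$, $\eta\to0$ and $\rS=o(n(1-2\eps))$, then
\[
\|\muL-\mu^*\|\le\Phi^{-1}(1/2+\eps)+o_\PP(1).
\]
This matches Theorem~\ref{thm:2} up to a vanishing additive term.

Inequality \eqref{eq:oracle} involves no distributional assumption. Suppose, for example, that $|\cI|\ge n(1-\eps)$ and $n^{-1}\sum_{i\in\cI}|u^\top(X_i-\mu)|^\beta\le1$ for some $\beta\ge2$ and all unit vectors $u$. By Lemma~\ref{lem:med} below, the squared error is then at most $(2/(1-2\eps))^{2/\beta}+\mathsf C$. Near $1/2$, this is the rate obtained in \cite{CSS} under the additional assumption that the moment bound has a sum-of-squares certificate.

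The two procedures can be merged.

\begin{corollary}\label{cor}
Run MCF with $(\tS,\gamma)=(\Sigma,0)$. Return $\muF$ if $\crit_{\hat t}\le1/2$, and $\muL$ otherwise. With probability at least $1-\delta-2\eta$, this estimator satisfies \eqref{eq:main} and \eqref{eq:sharp}, as well as \eqref{eq:eff} if $\eps\le1/4$ and $\rho\le1$.
\end{corollary}

\section{The case of unknown covariance matrix}\label{sec:4}

The estimator $\muL$ does not use $\Sigma$, and \eqref{eq:sharp} is of order $\mathsf R$ as soon as $\eps$ is bounded away from zero. Knowledge of the covariance matrix thus matters only for small $\eps$. The next result quantifies the effect of an approximation error.

\begin{theorem}\label{thm:4}
Let $\Sigma\neq0$ be any covariance matrix and assume that $\|\tS-\Sigma\|\le\gamma$. For all $\eps\in[0,1/2)$, $\delta\in(0,1/2]$ and every law in $\mathrm{SGAC}(\mu^*,\Sigma,\fs,\eps)$, with probability at least $1-\delta-\eta$,
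\[
\|\muF-\mu^*\|\le\mathsf C_\fs\big((\|\Sigma\|+\gamma)^{1/2}\,\mathsf R+\sqrt{\eps\gamma}\big).
\]
\end{theorem}

This improves on \cite[Theorem 3]{BMD} in the same ways as Theorem~\ref{thm:1} improves on \eqref{eq:sdr}, and extends it to sub-Gaussian inliers. If only an upper bound $\gamma$ on $\|\Sigma\|$ is available, the theorem applies with $\tS=0$.

\section{Summary, related work and conclusion}

The minimax rate of robust sub-Gaussian mean estimation is $\mathsf R$ on the whole range $\eps<1/2$. It is attained in nearly linear time and without tuning. The leading constant is exact when the sampling error dominates and, for Gaussian inliers, when the bias dominates and $\eps\to1/2$.

Several of our ingredients are borrowed. Filtering goes back to \cite{DKK16}, and centring the scores at a median was used as a practical device in \cite{DKK17}. Multi-directional scores computed from Gaussian sketches are due to \cite{DHL}. The trace of a matrix power serves as a potential in \cite{DKKLT22,DKPP}. Setting aside a small subspace for separate treatment is the principle of \cite{LRV,BMD,DKKLT21}. Adaptation to $\eps$ by Lepski-type rules, which need an explicit error bound, appears in \cite{DM,JOR}. Closeness to the clean sample mean is studied, for spherical Gaussians and a given $\eps$, in \cite{CDMM}. List decoding followed by a tournament, as used in \cite{DKP26} for another model, suggests a different route to the order of the bias near $1/2$, though not to its exact constant. What we add is the two-centre score, the self-calibrating update, the penalized selection, the reduction to a line, and their analysis.

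Some limitations remain. For Gaussian inliers and small $\eps$, the minimax bias is of order $\eps$, so our bound is larger by a factor $\sqrt{\log(1/\eps)}$. The statistical query lower bound of \cite{DKS} is evidence that this factor cannot be removed in polynomial time. We do not determine the exact minimax constant for a fixed $\eps$, nor whether the factor $\sqrt{\log p}$ is intrinsic to SDR. Finally, our numerical constants were chosen to keep the proofs short, and we report no experiments.

\section{Proof of Theorems \ref{thm:1} and \ref{thm:4}}\label{sec:6}

In Sections~\ref{ss:med} to \ref{ss:coarse} the data are arbitrary. We fix a point $\mu$ and a set $\cI\subset[n]$ with $|\cI|>n/2$, and we write $\cO=[n]\setminus\cI$, $Z_i=X_i-\mu$ and
\[
\sigma^2=\Big\|\frac1n\sum_{i\in\cI}Z_i^{\otimes2}\Big\|,\qquad Q=\sup_{\|u\|=1}\big|\med_{i\in[n]}u^\top Z_i\big|.
\]
Let $Q_0\le Q$ be the same supremum restricted to the directions probed by the run under study. In these subsections, $\lesssim$ hides universal constants.

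\subsection{Bounding the errors of medians and sketches}\label{ss:med}

\begin{lemma}\label{lem:med}
Let $H\subset[n]$ satisfy $|H\cap\cI|-|H|/2\ge\ell>0$. Let $u$ be a unit vector and $y=\med_{i\in H}u^\top Z_i$. There are a sign and a set $S\subset\cI$ of cardinality $\lceil\ell\rceil$ such that $\pm u^\top Z_i\ge|y|$ for all $i\in S$. In particular,
\[
|y|\le\Big\|\frac1{|S|}\sum_{i\in S}Z_i\Big\|\le\sigma\sqrt{n/\ell}.
\]
\end{lemma}

\begin{proof}
By symmetry, assume $y\ge0$. At least $|H|/2$ indices of $H$ satisfy $u^\top Z_i\ge y$. At least $|H|/2-|H\setminus\cI|\ge\ell$ of them lie in $\cI$. The last inequality is Cauchy--Schwarz.
\end{proof}

Jensen's inequality also gives, for nonzero weights $0\le w'\le w$,
\begin{equation}\label{eq:dom}
|w'|\,\|\bar X_{w'}-\bar X_w\|^2\le\|M_w\|,\qquad\text{and}\qquad
|w'|\,\|\bar X_{w'}-\mu\|^2\le\sigma^2\quad\text{if }w'\le\tfrac1n\mathbf 1_\cI .
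\end{equation}

We say that a matrix $G$ is \emph{faithful} to $F\succeq0$ if $\frac12\tr F\le\tr(G^\top FG)\le2\tr F$.

\begin{lemma}\label{lem:sketch}
With probability at least $1-\eta$, the following holds. The matrix $G$ is faithful to $I_p$ and to every $(X_i-X_j)^{\otimes2}$. At every iteration, $G_t$ is faithful to $A_t^{2q}$, $(A_t)_+^{2q+1}$, $(A_t)_-^{2q+1}$ and to every $(A_t^q(X_i-\bar X_{w^t}))^{\otimes2}$.
\end{lemma}

\begin{proof}
Orthogonal matrices are always faithful. In the fast version, each sketch is independent of the matrices listed for it. For a fixed $F\ne0$, the ratio $\tr(G^\top FG)/\tr F$ is a convex combination of variables distributed as $\chi_J^2/J$. By Jensen's inequality, its moment generating function is at most that of $\chi^2_J/J$. The Chernoff bound shows that it leaves $[1/2,2]$ with probability at most $(2/e)^{J/2}+(\sqrt e/2)^{J/2}\le2e^{-J/11}$. There are at most $N$ conditions.
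\end{proof}

From now on we work on this event, and the arguments are pathwise. Since $2^q\ge2p$ and $\|B_t\|_F^2=\tr(G_t^\top A_t^{2q}G_t)$, we have
\begin{equation}\label{eq:norm}
\|A_t\|/\sqrt2\le\|B_t\|_F^{1/q}\le\sqrt2\,\|A_t\|.
\end{equation}

\subsection{Bounding the weight removed from the inliers}

Let $n\ge2$. We call a pair $(k,\Lambda)$ \emph{admissible} if $k$ is an integer with $\max(1,|\cO|)\le k\le n/2$ and if, with $\alpha=k/n$, each of the quantities
\begin{equation}\label{eq:adm}
\Big\|\frac1n\sum_{i\in\cI}Z_i^{\otimes2}-\tS\Big\|,\quad
\max_{S\subset\cI,\,|S|\le k}\Big\|\frac1n\sum_{i\in S}Z_i^{\otimes2}\Big\|,\quad
\Big\|\frac1n\sum_{i\in\cI}Z_i\Big\|^2,\quad\alpha Q_0^2,\quad\gamma
\end{equation}
is at most $\Lambda$. We fix such a pair.

\begin{lemma}\label{lem:prune}
If $\sigma+Q_0\le5(d^*+\omega)$, then no index of $\cI$ is pruned. In all cases, $\|M_{w^0}\|\le10^4(np)^2\Lambda$.
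\end{lemma}

\begin{proof}
We have $\|G\|_F^2\le2p$ and $\|\med_jG^\top Z_j\|\le Q_0\|G\|_F$. Hence $d_i\le\sqrt{2p}\,(\|Z_i\|+Q_0)$. For $i\in\cI$ we have $\|Z_i\|\le\sqrt n\,\sigma$, and the first claim follows from $5\sqrt2<8$.

Since $k\ge1$, admissibility gives $Q_0^2\le n\Lambda$ and $\|Z_i\|^2\le n\Lambda$ for $i\in\cI$. As $\cI$ is a strict majority, $d^*\le2\sqrt{2np\Lambda}$. Moreover, $\omega^2\le\sigma^2+2\Lambda\le2n\Lambda$. By faithfulness, two points that survive the pruning are at distance at most $16\sqrt{2np}\,(d^*+\omega)\le96np\sqrt\Lambda$. This gives the second claim.
\end{proof}

For $w\in[0,1/n]^n$, let $m_\cI=\sum_{i\in\cI}(1/n-w_i)$ and $m_\cO=\sum_{i\in\cO}(1/n-w_i)$ be the removed masses. Let $a=\sum_{i\in\cI}w_i$ and $b=\sum_{i\in\cO}w_i$ be the remaining masses. We call $w$ \emph{safe} if $m_\cI\le m_\cO/4$. A safe $w$ satisfies
\begin{equation}\label{eq:safe}
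m_\cI\le\alpha/4\le1/8,\qquad1-|w|\le5\alpha/4,\qquad a\ge3/8,\qquad b\le\min(a,\alpha).
\end{equation}
In that case, the vector $(1/n-w_i)_{i\in\cI}$ is a convex combination of vectors $\mathbf 1_S/n$ with $|S|\le k$. Therefore $\|\sum_{i\in\cI}(1/n-w_i)Z_i^{\otimes2}\|\le\Lambda$, and by Cauchy--Schwarz,
\begin{equation}\label{eq:inmean}
\Big\|\sum_{i\in\cI}w_iZ_i\Big\|\le\sqrt\Lambda+\sqrt{m_\cI\Lambda}\le1.4\sqrt\Lambda.
\end{equation}
It follows that every safe $w$ satisfies
\begin{equation}\label{eq:below}
M_w\succeq M_{w\mathbf 1_\cI}=\sum_{i\in\cI}w_iZ_i^{\otimes2}-\frac1a\Big(\sum_{i\in\cI}w_iZ_i\Big)^{\otimes2}\succeq\tS-8\Lambda I_p .
\end{equation}

The next lemma is the main step. It needs no lower bound on $|\cI|-|\cO|$.

\begin{lemma}\label{lem:step}
Assume that $w=w^t$ is safe, that $E>0$ and that $E\ge1000\Lambda$. Then $w^{t+1}$ is safe, and the removed weights $\Delta_i=w_i-w_i^{t+1}$ satisfy $\sum_i\Delta_i\tau_i\ge E/20$.
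\end{lemma}

\begin{proof}
Since $\|P\|_F=1$, we have $\|Px\|\le\|x\|$ for all $x$, and $\|\med_jPZ_j\|\le Q_0$.

\emph{The outliers have a large total score.} Let $V=\sum_{i\in\cO}w_i\|PZ_i\|^2$. From $M_w\preceq\sum_iw_iZ_i^{\otimes2}$ and \eqref{eq:adm}, we get $V\ge E-\Lambda$. The definition of the scores gives
\[
\|PZ_i\|\le\sqrt{\tau_i}+D,\qquad D=\max\{Q_0,\|P(\bar X_w-\mu)\|\}.
\]
We have $\sqrt b\,Q_0\le\sqrt\Lambda$. By \eqref{eq:inmean} and Cauchy--Schwarz,
\[
\sqrt b\,\|P(\bar X_w-\mu)\|\le\frac{1.4\sqrt{b\Lambda}+b\sqrt V}{a+b}\le1.2\sqrt\Lambda+\frac{\sqrt V}2,
\]
where we used $a+b\ge2\sqrt{ab}$, $a\ge3/8$ and $b\le a$. Minkowski's inequality now yields
\[
\Big(\sum_{i\in\cO}w_i\tau_i\Big)^{1/2}\ge\sqrt V-\sqrt b\,D\ge\tfrac12\sqrt{E-\Lambda}-1.2\sqrt\Lambda\ge\sqrt{E/5}.
\]
Hence $E/10=g(\theta_1)\ge E/5-b\theta_1$. Thus $\theta_1>0$ and $\alpha\theta_1\ge E/10$.

\emph{The inliers have a small score above $\theta_1$.} For every $i$, we have $\tau_i\le2\|PZ_i\|^2+2Q_0^2$. So, for $S\subset\cI$ with $|S|\le k$,
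\[
\frac1n\sum_{i\in S}\tau_i\le4\Lambda<\alpha\theta_1.
\]
Consequently, fewer than $k$ indices of $\cI$ have $\tau_i>\theta_1$, and $\sum_{i\in\cI}w_i(\tau_i-\theta_1)_+\le4\Lambda$.

\emph{Conclusion.} The form of the update gives
\[
\sum_{i=1}^n\Delta_i=\frac{g(\theta_1)-g(\theta_2)}{\theta_2-\theta_1}=\frac{E/20}{\theta_2-\theta_1},\qquad\sum_{i\in\cI}\Delta_i\le\frac{4\Lambda}{\theta_2-\theta_1}.
\]
The inliers bear at most a fraction $80\Lambda/E\le1/5$ of the removed mass, so $w^{t+1}$ is safe. Finally, $\Delta_i=w_i$ whenever $\tau_i\ge\theta_2$, and $\theta_2>0$. Hence $\sum_i\Delta_i\tau_i\ge g(\theta_2)=E/20$.
\end{proof}

\subsection{Bounding the number of iterations}

Set $C_*=2\cdot10^4$ and $\Psi_t=\tr\big((A_t)_+^{2q+1}\big)$.

\begin{lemma}\label{lem:pot}
If $w^t$ is safe and $\|A_t\|>C_*\Lambda$, then the loop is not left at iteration $t$, the vector $w^{t+1}$ is safe, and $\Psi_{t+1}\le(1-1/150)\Psi_t$.
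\end{lemma}

\begin{proof}
We drop the index $t$ and write $\lambda=\|A\|$ and $A'=M_{w^{t+1}}-\tS$. By \eqref{eq:below}, $A\succeq-8\Lambda I_p$. So $\lambda$ is an eigenvalue of $A$, and $\Psi\ge\lambda^{2q+1}$. Also,
\[
\tr(A_-^{2q+1})\le p(\lambda/2500)^{2q+1}\le\Psi/12,\qquad
\tr(A^{2q})\le p(\lambda/2)^{2q}+2\Psi/\lambda\le3\Psi/\lambda.
\]
For the second bound, we treated separately the eigenvalues of modulus at most $\lambda/2$ and the others, which are positive. By faithfulness,
\[
\tr(B^\top AB)\ge\Psi/2-2\Psi/12=\Psi/3,\qquad\|B\|_F^2\le6\Psi/\lambda.
\]
Thus $E\ge\lambda/18>1000\Lambda$. Together with $|w|\ge3/8$, this shows that the loop continues and that Lemma~\ref{lem:step} applies.

Let $z_i=X_i-\bar X_w$. Since $M_{w^{t+1}}\preceq\sum_iw_i^{t+1}z_i^{\otimes2}$, we have $A-A'\succeq\sum_i\Delta_iz_i^{\otimes2}$. Faithfulness and the inequality $\tau_i\le\|Pz_i\|^2$ give
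\[
\tr\big(A^{2q}(A-A')\big)\ge\sum_i\Delta_i\|A^qz_i\|^2\ge\frac{\|B\|_F^2}2\sum_i\Delta_i\tau_i\ge\frac{\tr(B^\top AB)}{40}\ge\frac\Psi{120}.
\]
Let $v$ be a unit eigenvector of $A'$ with eigenvalue $x>0$. By Jensen's inequality and $A\succeq A'$, we have $v^\top A^{2q}v\ge(v^\top Av)^{2q}\ge x^{2q}$. We multiply by $x$ and sum over the positive eigenvalues. Using \eqref{eq:below} for $w^{t+1}$, we obtain
\[
\Psi_{t+1}\le\tr(A^{2q}A'_+)=\tr(A^{2q}A')+\tr(A^{2q}A'_-)\le\Psi-\frac\Psi{120}+\frac{24\Lambda\Psi}\lambda\le\Big(1-\frac1{150}\Big)\Psi.\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:1}
Assume that $(k,\Lambda)$ is admissible and that no index of $\cI$ is pruned. Then there is $t^*\le T$ such that $w^0,\dots,w^{t^*}$ are safe and $\|A_{t^*}\|\le C_*\Lambda$. Moreover,
\begin{equation}\label{eq:crit}
\crit_{\hat t}\le C_0(\Lambda-\gamma)+\omega^2h(5\alpha/4),\qquad\|A_{\hat t}\|\le\sqrt2\,(\crit_{\hat t}+C_0\gamma).
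\end{equation}
\end{proposition}

\begin{proof}
The vector $w^0$ is safe, and Lemma~\ref{lem:pot} applies as long as $\|A_t\|>C_*\Lambda$. If this inequality held for all $t\le T$, then Lemma~\ref{lem:prune} and $\tS\succeq0$ would give
\[
(C_*\Lambda)^{2q+1}<\Psi_T\le e^{-T/150}\,p\,\big(10^4(np)^2\Lambda\big)^{2q+1}\le(10^4\Lambda)^{2q+1},
\]
a contradiction. Let $t^*$ be the first time at which it fails. Then \eqref{eq:crit} follows from $\crit_{\hat t}\le\crit_{t^*}$, from \eqref{eq:norm} and \eqref{eq:safe}, and from $\sqrt2C_*\le C_0$.
\end{proof}

\subsection{A deterministic bound for every contamination rate}\label{ss:coarse}

\begin{proposition}\label{prop:2}
For all $\mu$ and all $\cI$ with $|\cI|>n/2$,
\[
\|M_{\hat w}\|\lesssim\sigma^2+Q_0^2+\omega^2,\qquad\|\muF-\mu\|\lesssim\sigma+Q+\omega.
\]
\end{proposition}

\begin{proof}
The case $n=1$ is trivial. Let $n\ge2$, and suppose first that no index of $\cI$ is pruned. The pair $k=\lfloor n/2\rfloor$, $\Lambda=\sigma^2+Q_0^2+\omega^2$ is admissible. By Proposition~\ref{prop:1}, both $\|M_{\hat w}\|$ and $\|M_{w^{t^*}}\|$ are $\lesssim\Lambda$.

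Let $w=w^{\min(\hat t,t^*)}$. This vector is safe and $\|M_w\|\lesssim\Lambda$. The weights decrease along the iterations, so $\hat w$ and $w\mathbf 1_\cI$ are both dominated by $w$. Both have mass at least $3/8$. By \eqref{eq:dom}, the distances from $\bar X_{\hat w}$ to $\bar X_w$, from $\bar X_w$ to $\bar X_{w\mathbf 1_\cI}$, and from $\bar X_{w\mathbf 1_\cI}$ to $\mu$ are all $\lesssim\sqrt\Lambda$.

Suppose now that an index of $\cI$ is pruned. By Lemma~\ref{lem:prune}, $5d^*<\sigma+Q_0$. Let $\cI'$ consist of the $\lfloor n/2\rfloor+1$ indices with the smallest $d_i$. None of them is pruned, and the corresponding points have diameter $D\le2\sqrt2\,d^*\le\sigma+Q_0$. Let $\mu'$ be one of these points. A median lies between the extreme values of any strict majority, so the quantities $\sigma'$ and $Q'$ associated with $(\cI',\mu')$ are at most $D$. We apply the first case to $(\cI',\mu')$ and conclude with $\|\mu-\mu'\|\le Q+Q'$.
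\end{proof}

By Lemma~\ref{lem:med}, $Q\le\sigma\sqrt{2n}$. Proposition~\ref{prop:2} therefore implies that the exact version has breakdown point $1/2$.

\subsection{Bounding stochastic errors}

In this subsection and the next, $\|\Sigma\|\le1$, so that $\tr\Sigma\le\rS$. We write $\xi_i=Y_i-\mu^*$ and $\bar\xi=\bar Y_n-\mu^*$. The symbol $\lesssim$ now hides constants that depend only on $\fs$.

We use two known inequalities, valid for a fixed nonempty $S\subset[n]$ and every $x>0$. The first is the matrix deviation inequality of \cite{LMPV}, for a matrix with independent isotropic sub-Gaussian rows. We apply it to the image of the unit ball under $\Sigma^{1/2}$, which has Gaussian width at most $\sqrt{\rS}$ and radius at most one. With probability at least $1-2e^{-x}$,
\begin{equation}\label{eq:lmpv}
\sup_{\|v\|\le1}\bigg|\Big(\sum_{i\in S}(v^\top\xi_i)^2\Big)^{1/2}-\sqrt{|S|}\,\|\Sigma^{1/2}v\|\bigg|\lesssim\sqrt{\rS}+\sqrt x.
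\end{equation}
The second is the tail bound for quadratic forms of \cite{HKZ}, applied to $|S|^{-1/2}\sum_{i\in S}\zeta_i\sim\mathrm{SG}_p(\fs)$. With probability at least $1-e^{-x}$,
\begin{equation}\label{eq:hkz}
\Big\|\frac1{|S|}\sum_{i\in S}\xi_i\Big\|\le\sqrt{\frac\fs{|S|}}\,\big(\sqrt{\rS}+\sqrt{2x}\big).
\end{equation}

\begin{lemma}\label{lem:stoch}
Let $\mu=\mu^*$ and $\cI=\{i:X_i=Y_i\}$. With probability at least $1-\delta$,
\begin{gather}
\Big\|\sum_{i=1}^ny_i\,\xi_i^{\otimes2}\Big\|\lesssim h(|y|)+\rho^2\qquad\text{for all }y\in[0,1/n]^n,\label{eq:e1}\\
\Big\|\frac1n\sum_{i=1}^n\xi_i^{\otimes2}-\Sigma\Big\|\lesssim\rho+\rho^2,\qquad\|\bar\xi\|\lesssim\rho,\label{eq:e2}\\
Q\le\Big(2\fs\log\frac{2e}{1-2\eps}\Big)^{1/2}+\frac{\mathsf C_\fs\,\rho}{\sqrt{1-2\eps}}.\label{eq:e3}
\end{gather}
In particular, $\sigma\lesssim1+\rho$.
\end{lemma}

\begin{proof}
Apply \eqref{eq:lmpv} to every set $S$ of size $j\ge1$, with $x=j\log(2en/j)+\log(8/\delta)$. Since $\binom nj\le(en/j)^j$, the total probability of failure is at most $\delta/4$. This proves \eqref{eq:e1} for all $y=\mathbf 1_S/n$. A general $y$ equals $\EE[\mathbf 1_S/n]$ for a random set $S$, so \eqref{eq:e1} follows from the convexity of the norm and the concavity of $h$.

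The bounds \eqref{eq:e2} follow from \eqref{eq:lmpv} and \eqref{eq:hkz} with $S=[n]$, each with failure probability $\delta/4$.

Let $\ell=\lceil n(1-2\eps)/2\rceil$. By Lemma~\ref{lem:med} with $H=[n]$, we have $Q\le\max_{|S|=\ell}\|\ell^{-1}\sum_{i\in S}\xi_i\|$. A union bound in \eqref{eq:hkz}, with $x=\ell\log(en/\ell)+\log(4/\delta)$, gives \eqref{eq:e3}.
\end{proof}

\subsection{Putting all the pieces together}\label{ss:final}

We prove both theorems at once, Theorem~\ref{thm:1} being the case $\gamma=0$. We have $\|\Sigma\|\le\omega^2\le\|\Sigma\|+2\gamma$. By scaling, we may assume that $\omega=1$, and then $\|\Sigma\|\le1$. We work on the events of Lemmas~\ref{lem:sketch} and \ref{lem:stoch}, with $\mu=\mu^*$ and $\cI=\{i:X_i=Y_i\}$. Let
\[
\Gamma=h(\eps)+\rho,
\]
and let $c_0>0$ be a sufficiently small constant depending only on $\fs$.

\medskip
\emph{Case 1: $\Gamma\ge c_0$.} Proposition~\ref{prop:2} and Lemma~\ref{lem:stoch} give
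\[
\|\muF-\mu^*\|\lesssim1+\frac\rho{\sqrt{1-2\eps}}+\sqrt{\log\frac1{1-2\eps}}\lesssim1+\mathsf R.
\]
Since $\eps$ or $\rho$ is bounded away from zero, we have $\mathsf R\gtrsim1$, and the error is $\lesssim\mathsf R$. If $\eps\le1/4$ and $\rho\le1$, then the left-hand side of \eqref{eq:eff} is $\lesssim1$ while the bracket on its right-hand side is $\gtrsim1$.

\medskip
\emph{Case 2: $\Gamma<c_0$.} Let $k=\max(1,\lfloor n\eps\rfloor)$. Since $h(1/n)\le2/\sqrt n\le2\rho$, we have $\alpha\le h(\alpha)\le2\Gamma$. For small $c_0$, this gives $k\le n/4$, and \eqref{eq:e2} gives $\sigma^2\le2$. By Lemma~\ref{lem:med}, $Q\le2\sigma$. Thus $\sigma+Q_0<5$, and no inlier is pruned by Lemma~\ref{lem:prune}.

By \eqref{eq:e1} and Cauchy--Schwarz,
\begin{equation}\label{eq:cs}
\Big\|\sum_iy_i\xi_i\Big\|^2\lesssim|y|\,\big(h(|y|)+\rho^2\big)\qquad\text{for all }y\in[0,1/n]^n.
\end{equation}
We write the sums over $\cI$ in \eqref{eq:adm} as sums over $[n]$ minus sums over $\cO$. Then \eqref{eq:e1}, \eqref{eq:e2}, \eqref{eq:cs} and $Q_0^2\le8$ show that $(k,\Lambda)$ is admissible for $\Lambda=\gamma+K\Gamma$, where $K$ depends only on $\fs$. Proposition~\ref{prop:1} yields
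\begin{equation}\label{eq:sel}
h(1-|\hat w|)\le\crit_{\hat t}\lesssim\Gamma,\qquad\|M_{\hat w}-\Sigma\|\lesssim\gamma+\Gamma.
\end{equation}
The selected vector $\hat w$ need not be safe. The rest of the argument uses only \eqref{eq:sel}.

Let $w'=\hat w\mathbf 1_\cI$, $a=|w'|$ and $b=|\hat w|-a\le\eps$. The vector $y$ with entries $y_i=1/n-w_i'$ has mass $x=1-a\le1-|\hat w|+\eps$. By \eqref{eq:sel}, we have $x\le1/2$ for small $c_0$, and $h(x)\lesssim\Gamma$. By \eqref{eq:e2} and \eqref{eq:cs},
\begin{equation}\label{eq:f1}
\|\bar X_{w'}-\bar Y_n\|=\frac1a\Big\|x\bar\xi-\sum_iy_i\xi_i\Big\|\lesssim\sqrt{x\Gamma}.
\end{equation}
Furthermore,
\[
M_{w'}=\frac1n\sum_i\xi_i^{\otimes2}-\sum_iy_i\xi_i^{\otimes2}-a(\bar X_{w'}-\mu^*)^{\otimes2},
\]
so that $\|M_{w'}-\Sigma\|\lesssim\Gamma$. If $b=0$, then $\muF=\bar X_{w'}$. Otherwise, the decomposition of the variance between inliers and outliers gives
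\[
M_{\hat w}\succeq M_{w'}+\frac{a(a+b)}b\,(\muF-\bar X_{w'})^{\otimes2}.
\]
In both cases,
\begin{equation}\label{eq:f2}
\|\muF-\bar X_{w'}\|^2\le4b\,\|M_{\hat w}-M_{w'}\|\lesssim\eps(\gamma+\Gamma).
\end{equation}

If $h(z)\lesssim\Gamma$, then $z\lesssim\Gamma$. For small $c_0$ this implies $\log(e/z)\ge\frac12\log(e/\Gamma)$, and hence $z\lesssim\Gamma/\log(e/\Gamma)$. We apply this to $z=x$ and $z=\eps$ in \eqref{eq:f1} and \eqref{eq:f2}:
\[
\|\muF-\bar Y_n\|\lesssim\sqrt{\eps\gamma}+\frac\Gamma{\sqrt{\log(e/\Gamma)}}\lesssim\sqrt{\eps\gamma}+\eps\sqrt{\log(1/\eps)}+\frac\rho{\sqrt{\log(e/\rho)}}.
\]
The last step uses $\Gamma\le2\max(h(\eps),\rho)$ and $h(\eps)\le\sqrt{e\eps}$. For $\gamma=0$ this is \eqref{eq:eff}. Adding $\|\bar\xi\|\lesssim\rho$ gives \eqref{eq:main} and Theorem~\ref{thm:4}.\qed

\section{Proof of Theorem \ref{thm:3} and Corollary \ref{cor}}

We work on the event that Lemma~\ref{lem:sketch} holds for all the runs. We fix $(\cI,\mu)$ and keep the notation $Z_i$, $\sigma$, $Q$. In the proof of \eqref{eq:oracle}, the constants are universal, $\omega=0$, and we may assume $n\ge2$.

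Call $H\subset[n]$ \emph{favourable} if $|H\cap\cI|-|H|/2\ge n/64$. Such a set has $|H|\ge n/32$. For the subsample $H$ with inliers $H\cap\cI$, the analogue of $\sigma^2$ is thus at most $32\sigma^2$. By Lemma~\ref{lem:med}, the analogue of $Q$ is at most $8\sigma$. Proposition~\ref{prop:2} then shows that a run on a favourable set has $\|M_{\hat w}\|\lesssim\sigma^2$ and an output at distance $\lesssim\sigma$ from $\mu$.

\medskip
\emph{Some run of steps 1 and 2 has $\|M_{\hat w}\|\lesssim\sigma^2$.} If $Q_0\le4\sigma$ for the first run, this follows from Proposition~\ref{prop:2}. Otherwise, there is a probed direction $u$ such that, say, $\med_iu^\top Z_i>4\sigma$. At most $n/16$ indices of $\cI$ have $u^\top Z_i>4\sigma$. The other indices of $\cI$ lie strictly below the median, so they belong to the lower half $H$ used in step 2. Hence
\[
|H\cap\cI|-\frac{|H|}2\ge\frac{7n}{16}-\frac{n+1}4\ge\frac n{16},
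\]
and $H$ is favourable.

\medskip
\emph{One of $\nu_1,\nu_2$ is at distance $\lesssim\sigma$ from $\mu$.} By \eqref{eq:norm}, the run selected in step 3 also has $\|M_{\hat w}\|\lesssim\sigma^2$. Let $n'\ge n/2$ be its sample size. Its weights are at most $1/n'$ and sum to at least $3/8$. So $3/8\le|S|/n'+1/4$, which gives $|S|\ge n/16$.

If $|S\cap\cI|\ge|S|/4$, the vector $w'=\mathbf 1_{S\cap\cI}/(4n)$ is dominated by $\hat w$ and has mass at least $1/256$. By \eqref{eq:dom}, $\|\nu_1-\mu\|\le16\|M_{\hat w}\|^{1/2}+16\sigma\lesssim\sigma$. If $|S\cap\cI|<|S|/4$, then
\[
|S^c\cap\cI|-\frac{|S^c|}2=\Big(|\cI|-\frac n2\Big)+\Big(\frac{|S|}2-|S\cap\cI|\Big)>\frac{|S|}4\ge\frac n{64}.
\]
Thus $S^c$ is favourable, and $\|\nu_2-\mu\|\lesssim\sigma$.

\medskip
\emph{Conclusion.} If $\nu_1=\nu_2$, then \eqref{eq:oracle} is proved. Otherwise, the component of $\muL-\mu$ orthogonal to $v$ has norm equal to the distance from $\mu$ to the line through $\nu_1$ and $\nu_2$, which is $\lesssim\sigma$. The component along $v$ equals $\med_iv^\top Z_i$, whose modulus is at most $Q$. Pythagoras' theorem gives \eqref{eq:oracle}. Inserting \eqref{eq:e3} and $\sigma\lesssim1+\rho$, and using the triangle inequality in $\RR^2$, we get \eqref{eq:sharp}.\qed

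\begin{proof}[Proof of Corollary~\ref{cor}]
In Case 2 of Section~\ref{ss:final}, \eqref{eq:sel} gives $\crit_{\hat t}\le1/2$ for small $c_0$, so $\muF$ is returned. Case 1 only uses that the error is $\lesssim\sigma+Q+1$, which holds for both estimators. This proves \eqref{eq:main} and \eqref{eq:eff}.

It remains to check \eqref{eq:sharp} when $\crit_{\hat t}\le1/2$. In that case $\|M_{\hat w}\|\le2$ by \eqref{eq:norm}, and $|\hat w|>3/4$ because $h(1/4)>1/2$. Hence $|\hat w\mathbf 1_\cI|>1/4$, and \eqref{eq:dom} gives $\|\muF-\mu^*\|\le2\sqrt2+2\sigma\lesssim1+\rho$.
\end{proof}

\section{Proof of Theorem \ref{thm:2}}

It suffices to prove a lower bound for each of the two terms of $\mathsf R$. Note that $\mathrm{GAC}(\mu^*,\Sigma,\eps)\subset\mathrm{SGAC}(\mu^*,\Sigma,\fs,\eps)$.

\subsection{The sampling error}

We use the posterior symmetrization of \cite{PN}. Let $m=n-2k$. Draw $\mu\sim\mathcal N(0,\Sigma)$, and then $m$ independent points from $\mathcal N(\mu,\Sigma)$. Given these points, draw $\mu'$ from the posterior law of $\mu$, independently of $\mu$. Complete the sample with $k$ points from $\mathcal N(\mu,\Sigma)$ and $k$ points from $\mathcal N(\mu',\Sigma)$.

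Conditionally on $\mu$, the law of the sample is in $\mathrm{GAC}(\mu,\Sigma,\eps)$. By symmetry, conditionally on $\mu'$, it is in $\mathrm{GAC}(\mu',\Sigma,\eps)$. Moreover, $\mu-\mu'\sim\mathcal N(0,2\Sigma/(m+1))$, and $2/(m+1)\ge1/m$. Any estimate is at distance at least $\|\mu-\mu'\|/2$ from one of the two means. Therefore, with $W\sim\mathcal N(0,\Sigma)$,
\[
\sup_{\mu^*}\sup_{\mathrm{GAC}(\mu^*,\Sigma,\eps)}\PP\Big(\|\widehat\mu-\mu^*\|\ge\frac x{2\sqrt m}\Big)\ge\frac12\,\PP(\|W\|\ge x)\qquad\text{for all }x>0.
\]
Since $\EE\|W\|^4\le3\rS^2$, the Paley--Zygmund inequality gives $\PP(\|W\|^2\ge\rS/2)\ge1/12>2\delta$. Projecting onto a top unit eigenvector $v$ of $\Sigma$ gives $\PP(\|W\|\ge\Phi^{-1}(1-2\delta))\ge4\delta$. The larger of the two thresholds $\sqrt{\rS/2}$ and $\Phi^{-1}(1-2\delta)$ is at least a universal constant times $\sqrt{\rS+\log(1/\delta)}$. This gives the term $\rho/\sqrt{1-2\eps}$.

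\subsection{The bias}

We use the coupling argument of \cite[Theorem 5.1]{Ham}. Consider two inlier laws with means $\mu_0,\mu_1$ and at total variation distance at most $2\eps$. Couple two $n$-samples from these laws optimally, pair by pair. The number of mismatches is stochastically dominated by a binomial variable with mean $2k$, and $2k$ is a median of that variable \cite{KB}. With probability at least $1/2$, there are thus at most $2k$ mismatches. On this event, both samples can be turned into the same sample by changing at most $k$ points in each. Outside it, we leave both unchanged. Under one of the two resulting laws, any estimator has an error of at least $\|\mu_0-\mu_1\|/2$ with probability at least $1/4$.

The laws $\mathcal N(\pm\Phi^{-1}(1/2+\eps)v,\Sigma)$ are at total variation distance $2\eps$. This proves the second claim of the theorem. It also gives the second term of $\mathsf R$ when $\eps\ge1/8$.

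Let $0<\eps<1/8$. Set $\pi=2\eps$, $\kappa=\min(1,\fs-1)$ and $z^2=2\kappa\log((1-\pi)/\pi)$. Let $U\sim\mathcal N(0,1)$ and $B\sim\mathrm{Bernoulli}(\pi)$ be independent, and define
\[
W_1=\frac{U+zB}{\sqrt{1+z^2\pi(1-\pi)}}.
\]
The Kearns--Saul inequality \cite{KS} states that
\[
\log\EE e^{x(B-\pi)}\le\frac{(1-2\pi)x^2}{4\log((1-\pi)/\pi)}\qquad\text{for all }x\in\RR.
\]
So $z(B-\pi)$ has variance proxy, and hence variance, at most $\kappa$. It follows that $W_1-\EE W_1\sim\mathrm{SG}_1(\fs)$ and
\[
\EE W_1\ge z\pi/\sqrt2\ge\eps\sqrt{2\kappa\log(1/\eps)}.
\]
Given $B=0$, the variable $W_1$ is symmetric. The laws of $W_1$ and $-W_1$ are therefore at total variation distance at most $2\eps$. We take $\pm W_1$ as the coordinate along $v$, and independent centred Gaussian coordinates with the prescribed variances along the other eigenvectors of $\Sigma$. Both laws have covariance matrix $\Sigma$ and variance proxy at most $\fs$. They give the second term of $\mathsf R$ for $\eps<1/8$.\qed

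\end{document}
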